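\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand\K{\mathbf K}
\newcommand\F{\mathbf F}
\newcommand\E{\mathbf E}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\OK{\mathcal O_{\K}}
\newcommand\OF{\mathcal O_{\F}}
\newcommand\Fq{\mathbb F_q}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\VV{\mathbb V}
\newcommand\GG{\mathbb G}
\newcommand\hG{\widehat G}
\newcommand\hGG{\widehat{\GG}}
\newcommand\tGG{\widetilde{\GG}}
\newcommand\hsp{\mathcal H^{\mathrm{sph}}}
\newcommand\alp{\alpha}
\newcommand\av{\alpha^{\vee}}
\newcommand\lam{\lambda}
\newcommand\Lam{\Lambda}
\newcommand\Gam{\Gamma}
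\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Hecke operators at the critical level by reduction to rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K=\Fq((x))$, let $\A=\OK((t))$ and let $G$ be a split reductive group.
Braverman and Kazhdan proved that, at the critical level, the Hecke algebra of
$G(\K((t)))$ with respect to $G(\A)$ contains independent commuting copies of
the semigroup algebra of dominant coweights, one for each formal curve
transversal to $t=0$. We give a short proof which does not use the
singularities or the canonical class of Schubert varieties. The operators are
defined as integrals over unipotent groups. Their convergence and their
invariance both come from one identity in $SL(2)$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $\K=\Fq((x))$ and $\F=\K((t))$, with valuation rings $\OK=\Fq[[x]]$ and
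$\OF=\K[[t]]$. We need three more subrings of $\F$:
$$
\A=\OK((t)),\qquad \B=\A\cap\OF=\Fq[[x,t]],\qquad \E=\Fq((t)).
$$
For $y\in\F$ put $|y|=q^{-\ord y}$, where $\ord$ is the order in $t$. The
normalized absolute value of $\K$ is written $|\cdot|_{\K}$. The Haar measure
on $\E$ gives volume $1$ to $\Fq[[t]]$.

Fix a split connected reductive group $G$ over $\Fq$, a split maximal torus
$T$ and a Borel subgroup $TU$. Let $\Lam\supset\Lam_+$ be the coweights and the
dominant coweights, and let $\rho$ be half the sum of the positive roots. We
parametrize the root subgroups so that $x_\alp$ and $x_{-\alp}$ come from the
elementary matrices under a homomorphism $SL(2)\to G$. We write $y^\lam$ for
$\lam(y)$.

\subsection{The spherical Hecke algebra}
Let $\hG$ be a central extension of the loop group $G((t))$ by the
multiplicative group, defined over $\Fq$ and split over $G[[t]]$, whose
commutator on the torus is given by the tame symbol:
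\begin{equation}\label{E:tame}
[\,y^{\lam'},z^{\lam}\,]=(y,z)^{Q_0(\lam',\lam)},\qquad
(y,z)=(-1)^{\ord y\,\ord z}\,\frac{y^{\ord z}}{z^{\ord y}}\Big|_{t=0}.
\end{equation}
Here $[g,h]=ghg^{-1}h^{-1}$ and $Q_0$ is an invariant symmetric form on $\Lam$.
Then $\hGG=\hG(\K)$ is an extension of $\GG=G(\F)$ by $\K^*$.

Representations of $\hGG$ are taken on pro-vector spaces, in the sense of
Gaitsgory and Kazhdan \cite{GK1}; see Section~\ref{SS:inv}. A representation
$\VV$ has level $c$ if $\K^*$ acts by $|\cdot|_{\K}^c$. In this case the action
of $\hG(\OK)$ factors through $G(\A)$. The spherical Hecke algebra $\hsp_c$ is
the algebra of endomorphisms of the functor $\VV\mapsto\VV^{G(\A)}$ on
representations of level $c$.

\subsection{The critical level}
A real number $c$ is \emph{critical} if $-cQ_0$ equals the form
$$
Q(\lam',\lam)=\sum_{\alp>0}\alp(\lam')\alp(\lam).
$$
For the canonical extension of a simple simply connected group this means that
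$c=-h^{\vee}$.\footnote{The sign of $c$ is a matter of convention, and in
\cite{BK1} the central character is written $q^{cv(\cdot)}$. Our signs are
chosen so that the critical level is, as in \cite{BK1}, the one at which the
integrand of a Hecke operator is a measure.} For any $G$ one may take the
determinant extension of the adjoint representation, with $Q_0=2Q$ and
$c=-1/2$. From now on $c$ is critical, and we write $\hsp_{crit}$ for $\hsp_c$.

A \emph{good curve} is an ideal $C=(f)$ of $\B$ such that $\B=\Fq[[f,t]]$. Let
$\cC$ be the set of good curves, and fix a generator $f_C$ of each. For
$f=f_C$ we have
$$
f\in\OF^*,\qquad \A=\E\oplus f\A,
$$
and $f|_{t=0}$ is a uniformizer of $\K$. The $f_C$ are pairwise non-associate
primes of $\A$. Hence the finite products
$$
a=\prod_{C\in\cC}f_C^{\lam_C},\qquad \lam_C\in\Lam_+,
$$
form a submonoid $\Sigma\subset T(\OF)$ isomorphic to $\bigoplus_{\cC}\Lam_+$.
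Its algebra $\CC[\Sigma]=\bigotimes_{\cC}\CC[\Lam_+]$ is the algebra
$\cR[\Lam_+]$ of \cite{BK1}.\footnote{There $\cR$ is the polynomial algebra on
the set $\cC$. Since $\cC$ is infinite, $\CC[\Sigma]$ also contains a copy of
$\cR\otimes\CC[\Lam_+]$ when $G\ne1$, so the literal reading of the notation is
covered as well.} The following is the main theorem of that paper.

\begin{Thm}[Braverman--Kazhdan]\label{T:main}
There is an embedding of algebras $\CC[\Sigma]\hookrightarrow\hsp_{crit}$.
\end{Thm}

\subsection{The geometric proof}
In \cite{BK1} the operator attached to $f^\lam$ is an integral over the
$\E$-points of an orbit in the affine Grassmannian. The integrand is a measure
by a reciprocity law for $K_2$ and by the computation of the canonical bundle of
the orbit in \cite{BD}. The integral converges because the closure of the orbit
is Gorenstein with rational singularities; this rests on a theorem of Faltings
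\cite{Fa} and on Grothendieck duality. The product formula comes from the
birationality of the convolution map, and linear independence from a study of
$G$-bundles on $\operatorname{Spec}\B$. The Hecke operators of the analytic
Langlands correspondence \cite{BK2,EFK} are defined by the same geometric
method. We know of no other proof of Theorem~\ref{T:main}.

\subsection{The idea of the present proof}
For $a\in\Sigma$ we put
\begin{equation}\label{E:H}
H_a\phi=\int_{U(\A)/aU(\A)a^{-1}}ua\phi\,du .
\end{equation}
At first $\phi$ is a non-negative function on $\hGG$, so the integral always
makes sense. Integration in stages gives $H_aH_b=H_{ab}$, for all curves at
once. For $a=f^\lam$ it also writes $H_a$ as a succession of integrals over
$\E$, one for each affine wall crossed on the way from $\lam$ to $0$. The
substitution $z=1/y$ turns the non-compact part of such an integral into an
integral over $|y|<1$ against
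$$
|y|^{\rho(\av)-1}\,dy,
$$
where $\alp$ is the positive root defining the wall. The exponent is never
negative, and this gives convergence. It vanishes when $\alp$ is simple, and
this gives $G(\A)$-invariance. All this is done in Section~\ref{S:int}. In
Section~\ref{S:hecke} we pass to pro-vector spaces, and obtain linear
independence by looking at a highest weight vector.

\medskip\noindent{\bf Remarks.}

1. Formula \eqref{E:H} is the integral of \cite{BK1} restricted to the open
cell of the orbit, up to normalization. We do not use this fact.

2. The tools are classical. The operators \eqref{E:H} imitate the contracting
operators of $p$-adic representation theory \cite{C1}. The reduction to rank
one is the method of Gindikin and Karpelevich \cite{GiK}, in the
non-archimedean form of \cite{L,C2}. Kapranov \cite{Ka} used integrals over
affine Schubert cells for loop groups over a local field; in his setting they
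have to be regularized. The choice of test representations in
Section~\ref{SS:test}, and the plan of proving independence by triangularity,
are taken from \cite{BK1}.

3. No result of \cite{BK1} is used. Besides the definitions and the basic
examples of \cite{GK1}, we need Haar measure and the elementary theory of
Chevalley groups \cite{St}.

\section{Some results on integrals over unipotent groups}\label{S:int}

This section deals only with functions on $\hGG$. Its goal is
Theorem~\ref{T:fun}.

\subsection{Preliminaries on the group}\label{SS:group}
Let $\tGG$ be the push-out of $\hGG$ along $|\cdot|_{\K}^c$. It is a central
extension of $\GG$ by $\RR_{>0}$, and it contains $G(\A)$ and $G(\OF)$ as
subgroups. Since $\RR_{>0}$ is uniquely divisible, $\tGG$ splits in exactly one
way over each finite subgroup of $\GG$. In particular an element of finite
order has a unique lift of finite order. These lifts are compatible with
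conjugation, and with the splittings over $G(\A)$ and $G(\OF)$.

As the characteristic is positive, finitely generated subgroups of $U(\F)$ are
finite. We always regard $x_\alp(y)$, for $y\in\F$, as an element of finite
order of $\tGG$. Chevalley's commutator formula then holds in $\tGG$, because
it is a relation inside a finite subgroup.

A unit $y$ of $\A$ has the form $t^jb$ with $b\in\B^*$. So for $f=f_C$ the
residue of $y$ in $\A/f\A=\E$ has absolute value $|y|$, and
$|(y,f)|_{\K}=|y|^{-1}$. Since $c$ is critical, \eqref{E:tame} gives the
relation
\begin{equation}\label{E:crit}
\tau f^\lam=\prod_{\alp>0}|\alp(\tau)|^{\alp(\lam)}\cdot f^\lam\tau
\qquad(\tau\in T(\A),\ \lam\in\Lam)
\end{equation}
in $\tGG$. This is the only use of the value of $c$.

By Weierstrass division, $\A$ is Euclidean for the function
$y\mapsto\dim_{\E}\A/y\A$. The points of a simply connected Chevalley group
over a Euclidean domain are generated by the root subgroups \cite[\S8]{St}.
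Moreover $G_{sc}(\A)\times T(\A)\to G(\A)$ is onto, because
$G_{sc}\times T\to G$ is a torsor under a split torus and $\A$ is principal.
Consequently
\begin{equation}\label{E:gen}
G(\A)\text{ is generated by $T(\A)$, $U(\A)$ and the $x_{-\alp}(1)$ with $\alp$
simple}.
\end{equation}
Indeed, these elements produce representatives of the Weyl group, and hence all
root subgroups.

\subsection{Non-negative functions}
Embed $G$ in some $SL(N)$. Let $\hG_r\subset\hG$ be the closed subscheme where
the entries of $g$ and $g^{-1}$ have poles of order at most $r$ in $t$. Each
$\hG_r(\K)$ is a countable inverse limit of second countable locally compact
spaces, and $\hG_r(\OK)$ is compact. By a compact subset of $\hGG$ we mean a
compact subset of some $\hG_r(\K)$. A function on $\hGG$ is Borel if it is
Borel on every $\hG_r(\K)$.

Let $\cP$ be the set of Borel functions $\phi:\hGG\to[0,\infty]$ with
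$\phi(zg)=|z|_{\K}^c\,\phi(g)$ for $z\in\K^*$. The group $\tGG$ acts on $\cP$
by right translations, and $\RR_{>0}$ acts by scalars. Integrals of elements of
$\cP$ are taken pointwise. By Tonelli's theorem they may be iterated without any
hypothesis of convergence.

A \emph{compact measure} is a finite positive Borel measure $\mu$ on a compact
subset of $\hGG$. It acts on $\cP$ by $\mu\phi=\int g\phi\,d\mu(g)$. Convolution
of compact measures corresponds to composition.

\subsection{The operators $H_a$}
Consider the subsets $N=\prod_{\alp>0}x_\alp(d_\alp\A)$ of $U(\A)$, where the
$d_\alp$ are monomials in the $f_C$, and $d_{i\alp+j\beta}$ divides
$d_\alp^id_\beta^j$ whenever $i,j>0$ and $i\alp+j\beta$ is a root. By the
commutator formula $N$ is a group, and the factors may be taken in any order.
Put $N^0=N\cap G(\OF)=\prod x_\alp(d_\alp\B)$.

Let $N'\subset N$ be two such groups. For a suitable monomial $d$, both are
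preimages of closed subgroups of $U(\A/d\A)$. The last group is nilpotent, and
it is locally compact because $\dim_{\E}\A/d\A<\infty$. Its closed subgroups
are therefore unimodular, so $N/N'$ has an $N$-invariant measure. We normalize
it by giving volume $1$ to the image of $N^0$, which is compact and open. If
$N''\subset N'\subset N$ and $\psi\in\cP$ is fixed by $N''$, then
\begin{equation}\label{E:stages}
\int_{N/N''}u\psi\,du=\int_{N/N'}u\int_{N'/N''}u'\psi\,du'\,du .
\end{equation}
This is the usual integration in stages. The normalizations agree because
$N^0\cap N'=(N')^0$.

For $a\in\Sigma$ the group $N_a=aU(\A)a^{-1}$ is of the above kind, with
$d_\alp=\alp(a)$. Thus \eqref{E:H} defines an operator $H_a$ on $\cP^{U(\A)}$.
Since $a\in G(\OF)$, conjugation by $a$ carries the normalized measure on
$U(\A)/N_b$ to the one on $N_a/N_{ab}$. So \eqref{E:stages} gives
\begin{equation}\label{E:mult}
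H_aH_b=H_{ab}\qquad(a,b\in\Sigma).
\end{equation}

\subsection{Crossing a wall}
Fix $f=f_C$. The \emph{walls} in $\Lam\otimes\RR$ are the hyperplanes
$\alp=n$, where $\alp>0$ and $n\in\ZZ$. For a point $\xi$ which lies on no wall,
let $\cP_\xi$ be the set of $\psi\in\cP$ such that

\smallskip
(a) $x_\beta(f^j\A)$ fixes $\psi$ for every root $\beta$ and every integer
$j>\beta(\xi)$;

(b) $\tau\psi=\prod_{\beta>0}|\beta(\tau)|^{\lceil\beta(\xi)\rceil}\,\psi$ for
all $\tau\in T(\A)$.

\smallskip\noindent
Let $\eta$ lie on the wall $\alp=n$, with $n\ge0$, and on no other wall. Let
$\xi,\xi'$ be points close to $\eta$ with $\alp(\xi)>n>\alp(\xi')$. Set
$$
X(z)=x_\alp(f^nz),\qquad Y(z)=x_{-\alp}(f^{-n}z),\qquad
w(z)=Y(-1/z)X(z)Y(-1/z),
$$
and put $w=w(1)$ and $m=\rho(\av)\ge1$.

\begin{Prop}\label{P:wall}
Let $\psi\in\cP_\xi$ and $\psi'=\int_{\E}X(z)\psi\,dz$. Then
\begin{enumerate}
\item $X(z)\psi=|z|^{-m-1}\,Y(1/z)\,w\psi$ for all $z\in\E^*$;
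\item $\psi'=\mu\psi$ for a compact measure $\mu$ which does not depend on
$\psi$;
\item if $\alp$ is simple, then $Y(1)$ fixes $\psi'$;
\item $\psi'\in\cP_{\xi'}$.
\end{enumerate}
\end{Prop}

\begin{proof}
By (a), the function $\psi$ is fixed by $X(f\A)$ and by $Y(\A)$.

(1) Let $p$ be the characteristic. The elements $X(z)$ and $Y(1/z)$ generate a
finite subgroup of $\GG$, since the corresponding matrices generate a conjugate
of $SL(2,\mathbb F_p)$ in $GL(2,\F)$. Hence $w(z)$ is the lift of finite order
of the image of
$\left(\begin{smallmatrix}0&f^nz\\-(f^nz)^{-1}&0\end{smallmatrix}\right)$. In
particular $w(z)^2=w^2$. It follows that $h=w(z)w^{-1}$ satisfies
$$
whw^{-1}=h^{-1},\qquad h=\delta\cdot\av(z)\quad\text{for some }
\delta\in\RR_{>0},
$$
where $\av(z)$ is taken in the subgroup $T(\A)$ of $\tGG$.

Let us find $\delta$. Up to a scalar, $w$ is the product of $f^{n\av}$ and an
element of $G(\Fq)$ representing the reflection $s_\alp$. So \eqref{E:crit}
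gives
$$
w\,\av(z)\,w^{-1}=|z|^{nQ(\av,\av)}\av(z)^{-1}.
$$
Therefore $\delta=|z|^{-nQ(\av,\av)/2}=|z|^{-Q(\eta,\av)}$. The second equality
holds because $Q$ is invariant under $s_\alp$ and $\alp(\eta)=n$. Combining this
with (b), we get $h\psi=|z|^e\psi$, where
$$
e=\sum_{\beta>0}\bigl(\lceil\beta(\xi)\rceil-\beta(\eta)\bigr)\beta(\av).
$$
The term $\beta=\alp$ equals $2$. For a root $\beta\ne\pm\alp$ we have
$\lceil\beta(\xi)\rceil=\lceil\beta(\eta)\rceil$, and we write
$\lceil\beta(\eta)\rceil-\beta(\eta)=\frac12+\sigma_\beta$. Then
$\sigma_{-\beta}=-\sigma_\beta$, because $\beta(\eta)\notin\ZZ$. Also
$\sigma_{s_\alp\beta}=\sigma_\beta$, because
$(s_\alp\beta)(\eta)-\beta(\eta)\in\ZZ$. Thus $\sigma_\beta\,\beta(\av)$ is even
under $\beta\mapsto-\beta$ and odd under $\beta\mapsto s_\alp\beta$. Its sum
over the positive roots $\beta\neq\alp$ is therefore zero, and
$$
e=2+\frac12\sum_{\beta>0,\ \beta\ne\alp}\beta(\av)=m+1 .
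$$
Since $X(z)=Y(1/z)\,wh^{-1}\,Y(1/z)$ and $Y(1/z)$ fixes $\psi$, this proves (1).

(2) Apply (1) for $|z|>1$ and substitute $z=1/y$, $dz=|y|^{-2}dy$. We get
\begin{equation}\label{E:two}
\psi'=\int_{|z|\le1}X(z)\psi\,dz+\int_{|y|<1}|y|^{m-1}\,Y(y)w\psi\,dy .
\end{equation}
Here $X(z)$ and $Y(y)w$ run over compact subsets of $G(\OF)$. Both measures are
finite, since $m\ge1$.

(3) If $\alp$ is simple then $m=1$. The same substitution on the whole of $\E^*$
gives $\psi'=\int_{\E}Y(y)w\psi\,dy$, which is fixed by $Y(1)$.

(4) We check (a) for $\psi'$ root by root. For $\beta=\alp$ we need invariance
under $X(\A)$, and this is clear from $\A=\E\oplus f\A$. For $\beta=-\alp$ we
need invariance under $Y(f\A)$. This group equals $wX(f\A)w^{-1}$, so it fixes
$w\psi$. By (1) it fixes $X(z)\psi$ for every $z\ne0$. Now let
$\beta\ne\pm\alp$ and $j>\beta(\xi')$, so that $j>\beta(\eta)$. By the
commutator formula, $X(z)^{-1}x_\beta(f^j\A)X(z)$ lies in a product of groups
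$$
x_{r\beta+s\alp}(f^{rj+sn}\A),\qquad r\ge1,\ s\ge0 .
$$
Each of them fixes $\psi$, because $rj+sn>(r\beta+s\alp)(\eta)$. Hence
$x_\beta(f^j\A)$ fixes $X(z)\psi$.

For (b), write $\tau\psi'=\int_{\E}X(\alp(\tau)z)\,\tau\psi\,dz$. As $X(f\A)$
fixes $\psi$, we may replace $\alp(\tau)$ by its residue in $\E$. Rescaling $z$
then produces the factor $|\alp(\tau)|^{-1}$. This is what (b) requires, since
$\lceil\alp(\xi')\rceil=\lceil\alp(\xi)\rceil-1$ and the other exponents do not
change.
\end{proof}

\begin{Thm}\label{T:fun}
For every $a\in\Sigma$ the operator $H_a$ preserves $\cP^{G(\A)}$. There is a
compact measure $\mu_a$ such that $H_a\phi=\mu_a\phi$ for all
$\phi\in\cP^{G(\A)}$.
\end{Thm}

\begin{proof}
By \eqref{E:mult} we may assume that $a=f^\lam$. Choose a generic
$\eps\in\Lam\otimes\RR$ with $0<\beta(\eps)<1$ for all $\beta>0$. Let
$\xi=s\lam-\eps$, where $s$ decreases from $1$ to $0$. This point crosses the
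walls $\alp=n$ with $0\le n<\alp(\lam)$, one at a time, at the moments
\begin{equation}\label{E:time}
s=(n+\alp(\eps))/\alp(\lam).
\end{equation}
Meanwhile the group
$N(\xi)=\prod_{\beta>0}x_\beta(f^{\lceil\beta(\xi)\rceil}\A)$ grows from $N_a$
to $U(\A)$. At each crossing, $z\mapsto X(z)$ identifies $\E$ with
$N(\xi')/N(\xi)$ and respects the normalized measures. So by \eqref{E:stages},
$H_a\phi$ is obtained from $a\phi$ by applying the operation $\psi\mapsto\psi'$
once for each wall.

Let $\phi\in\cP^{G(\A)}$. Then $a\phi\in\cP_{\lam-\eps}$. Indeed, $a\phi$ is
fixed by $x_\beta(f^j\A)$ for $j\ge\beta(\lam)$, which gives (a), and
\eqref{E:crit} gives (b). By part (4), Proposition~\ref{P:wall} applies at every
crossing. Part (2) now gives $\mu_a$, as the convolution of the measures
\eqref{E:two} and the point mass at $a$. Moreover $H_a\phi\in\cP_{-\eps}$, so
$H_a\phi$ is fixed by $T(\A)$ and $U(\A)$.

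By \eqref{E:gen} it remains to show that $g=x_{-\alp}(1)$ fixes $H_a\phi$ for
each simple root $\alp$. Suppose first that $\alp(\lam)>0$. Choose $\eps$ with
$\alp(\eps)$ very small compared to the values of the other simple roots. By
\eqref{E:time} the last wall crossed is then $\alp=0$, and
Proposition~\ref{P:wall}(3) applies.

Suppose now that $\alp(\lam)=0$. Then $U(\A)/N_a=U'(\A)/aU'(\A)a^{-1}$, where
$U'$ is the product of the positive root subgroups other than $x_\alp$. The
element $g$ commutes with $a$ and normalizes $U'(\A)$ and $U'(\B)$. So
conjugation by $g$ preserves this quotient and its measure. As $g\phi=\phi$, we
get $gH_a\phi=H_a\phi$.
\end{proof}

\noindent{\bf Remark.}
The measure in \eqref{E:two} has mass $(1-q^{-m-1})/(1-q^{-m})$. For the first
fundamental coweight of $PGL(n)$ the walls have $m=1,\dots,n-1$. The total mass
is then $1+q^{-1}+\dots+q^{1-n}$, which is the volume of the corresponding orbit
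$\mathbb P^{n-1}(\E)$.

\section{The Hecke algebra}\label{S:hecke}

We now deduce Theorem~\ref{T:main} from Theorem~\ref{T:fun}.

\subsection{The functor of invariants}\label{SS:inv}
We recall the definitions of \cite[\S\S1--2]{GK1} in concrete terms. Let
$\Gam_n$ be the kernel of $G(\OF)\to G(\OF/t^n)$, viewed as a subgroup of
$\hGG$. An action of $\hGG$ on a pro-vector space $\VV=(V_i)$ consists of
compatible maps
$$
\hG_r(\K)\times V_j\to V_i,
$$
given for all $r$ and $i$ and for all sufficiently large $j$. Each map is linear
in the second variable. In the first variable it is locally constant and factors
through the quotient by some $\Gam_n$. An identity between such maps, for
instance associativity, is required to hold for given $r$ and $i$ once $j$ is
large.

The object $\VV^{G(\A)}$ is the universal pro-vector space with a morphism to
$\VV$ which is invariant, in this sense, under every $\hG_r(\OK)$. It is a
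subobject of $\VV$. Invariance under each element separately is a weaker
condition (see the introduction of \cite{GK2}), so we shall keep track of $j$.

A compact measure $\mu$ defines an endomorphism $\mu_{\VV}$ of $\VV$ through the
maps $V_j\to V_i$, $v\mapsto\int gv\,d\mu(g)$. These integrals are finite sums.
The endomorphism is functorial in $\VV$, and convolution goes to composition.

\begin{Lem}\label{L:transfer}
Let $\mu,\mu'$ be compact measures and let $\VV$ have level $c$.
\begin{enumerate}
\item If $\mu$ and $\mu'$ agree on $\cP^{G(\A)}$, then $\mu_{\VV}$ and
$\mu'_{\VV}$ agree on $\VV^{G(\A)}$.
\item If $\mu$ preserves $\cP^{G(\A)}$, then $\mu_{\VV}$ preserves
$\VV^{G(\A)}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $\VV^{G(\A)}=(W_j)$. Let $J=\K^*\hG(\OK)$ be the preimage of $G(\A)$ in
$\hGG$. Let $\kappa$ be the character of $J$ which equals $|\cdot|_{\K}^c$ on
$\K^*$ and is trivial on $\hG(\OK)$.

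Fix $i$ and a compact set $Z\subset\hGG$. The set $Z^{-1}Z\cap J$ is compact.
Hence there is a single $j$ for which the action map $Z\times W_j\to V_i$
satisfies
$$
(gk)v=\kappa(k)\,gv\qquad\text{whenever } g,gk\in Z,\ k\in J,\ v\in W_j .
$$
Take $v\in W_j$ and an $\RR$-linear map $\ell:V_i\to\RR$. By the last formula,
$g\mapsto\ell(gv)$ extends to a function on $ZJ$ which transforms by $\kappa$
under $J$. Extend it by zero to $\hGG$. The result is Borel, since $ZJ$ is a
countable union of compact sets on which it is constant. So its positive and
negative parts $\phi^{\pm}$ lie in $\cP^{G(\A)}$. Whenever
$k\cdot\operatorname{supp}\mu\subset Z$, we have
$$
\ell\Bigl(\int(kg)v\,d\mu(g)\Bigr)=(\mu\phi^+)(k)-(\mu\phi^-)(k),
$$
and both terms on the right are finite.

For (1), let $Z$ contain the supports of $\mu$ and $\mu'$, and take $k=1$. Since
$v$ and $\ell$ are arbitrary, the two maps $W_j\to V_i$ coincide. For (2), let
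$Z=\hG_r(\OK)\cdot\operatorname{supp}\mu$. The right hand side does not depend
on $k\in\hG_r(\OK)$, so neither does the map $v\mapsto\int(kg)v\,d\mu(g)$ from
$W_j$ to $V_i$. This is the required invariance.
\end{proof}

\subsection{The construction of the homomorphism}
By Theorem~\ref{T:fun} and Lemma~\ref{L:transfer}, the measure $\mu_a$ defines
an element $h_a\in\hsp_{crit}$ which depends only on $a\in\Sigma$. Clearly
$h_1=1$. By \eqref{E:mult} the measures $\mu_a*\mu_b$ and $\mu_{ab}$ agree on
$\cP^{G(\A)}$, so $h_ah_b=h_{ab}$. We obtain a homomorphism
$$
\CC[\Sigma]\to\hsp_{crit},\qquad a\mapsto h_a .
$$
It remains to prove that the $h_a$ are linearly independent.

\subsection{Test representations}\label{SS:test}
Fix $n\ge1$. The space $\Gam_n\backslash\hG_i(\K)$ is the set of $\K$-points of
a separated scheme $S_i$ of finite type over $\Fq$. The image of $\hG_i(\OK)$
in it is the compact open set $S_i(\OK)$. (Torsors under the congruence
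subgroup are trivial over an affine base, so points lift.)

Let $V_i$ be the space of locally constant functions on $S_i(\K)$ which
transform by $|\cdot|_{\K}^c$ under $\K^*$ and have compact support modulo
$\K^*$. With the restriction maps, the $V_i$ form a pro-vector space $\VV_n$.
Right translation gives maps $\hG_r(\K)\times V_{i+r}\to V_i$, which are locally
constant in the first variable because of the condition on supports. They make
$\VV_n$ a representation of level $c$. This is an instance of the induction of
\cite{GK1}.

Let $\phi_n\in\cP^{G(\A)}$ be the function which equals $1$ on
$\Gam_n\hG(\OK)$ and vanishes outside $\K^*\Gam_n\hG(\OK)$. On $S_i(\K)$ it
equals $1$ on $S_i(\OK)$ and vanishes outside $\K^*S_i(\OK)$. So it defines a
$G(\A)$-invariant morphism $\CC\to\VV_n$. Apply $h_a$ to this morphism and
evaluate at $b^{-1}$, where $b\in\Sigma$. The result is the number
$$
M_n(a,b)=(\mu_a\phi_n)(b^{-1})=\int_{U(\A)/N_a}\phi_n(b^{-1}ua)\,du .
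$$

Write $b\le a$ if $\nu(ab^{-1})\in\A$ for every dominant weight $\nu$. This is a
partial order on $\Sigma$, because the dominant weights span the weight lattice
and $\Sigma$ injects into $T(\F)/T(\A)$.

\begin{Lem}\label{L:tri}
We have $M_n(a,a)>0$ for all $n$. If $b\not\le a$, then $M_n(a,b)=0$ for all
large $n$.
\end{Lem}

\begin{proof}
For $u\in U(\B)\cap\Gam_n$ we have $a^{-1}ua\in\Gam_n$, so
$\phi_n(a^{-1}ua)=1$. These $u$ have open image in $U(\A)/N_a$, which proves the
first claim.

Let $\nu$ be a dominant weight with $\nu(ab^{-1})\notin\A$. Take an algebraic
representation of $G$ over $\Fq$ with a non-zero $U$-fixed vector $v$ of weight
$\nu$, and a linear form $v^*$ with $v^*(v)=1$. Suppose that $M_n(a,b)\ne0$.
Then $b^{-1}ua=\gamma k$ in $\GG$ for some $u\in U(\A)$, $\gamma\in\Gam_n$ and
$k\in G(\A)$. Applying $\gamma^{-1}=ka^{-1}u^{-1}b$ to $v$, we get
$$
\nu(ab^{-1})\,v^*(\gamma^{-1}v)=v^*(kv)\in\A .
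$$
Here $v^*(\gamma^{-1}v)\in1+t^n\OF$ and $\nu(ab^{-1})\in\OF$. Hence
$\nu(ab^{-1})\in\A+t^n\OF$. This is false for large $n$, since some coefficient
of the series $\nu(ab^{-1})$ lies outside $\OK$.
\end{proof}

\subsection{End of the proof}
Suppose that $\sum_{a\in I}c_ah_a=0$, where $I\subset\Sigma$ is finite and
non-empty and all $c_a\ne0$. Then $\sum_{a\in I}c_aM_n(a,b)=0$ for all $b$ and
$n$. Take for $b$ a maximal element of $I$, and let $n$ be large. By
Lemma~\ref{L:tri} the sum equals $c_bM_n(b,b)\ne0$. This contradiction proves
Theorem~\ref{T:main}.\qed

\end{document}
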